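\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title{Generic simplicity of Neumann--Poincar\'e eigenvalues: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ando, Kang, Miyanishi and Putinar proved that the non-zero eigenvalues of the
Neumann--Poincar\'e operator are simple on a Baire typical smooth closed
hypersurface in $\R^d$, $d\ge3$. We give a short proof which uses neither
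spectral perturbation theory nor estimates of integral kernels. The surfaces
having an eigenvalue of multiplicity at least $m$ in a compact interval away
from $0$ and $\pm1/2$ form a closed set. We show that every exceptional surface
lies on the boundary of one of countably many such sets.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be the fundamental solution of the Laplacian in $\R^d$, $d\ge3$,
with $\Delta\Gamma=\delta$ and $\Gamma\to0$ at infinity. For a bounded domain
$\Omega$ with smooth boundary and outward unit normal $n$, the single layer
potential and the Neumann--Poincar\'e (NP) operator are
\begin{align*}
\Scal[\varphi](x)&=\int_{\p\Omega}\Gamma(x-y)\varphi(y)\,dS_y, && x\in\R^d,\\
\Kcal^*[\varphi](x)&=\int_{\p\Omega}\p_{n_x}\Gamma(x-y)\varphi(y)\,dS_y, && x\in\p\Omega .
\end{align*}
Write $\la\cdot,\cdot\ra$ for the pairing of $H^{-1/2}(\p\Omega)$ with
$H^{1/2}(\p\Omega)$. The form $-\la\varphi,\Scal[\psi]\ra$ is an equivalent inner
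product on $H^{-1/2}(\p\Omega)$, for which $\Kcal^*$ is compact and self-adjoint
with spectrum in $[-1/2,1/2]$ (see \cite{KPS}). The endpoints are governed by
topology: $1/2$ is a simple eigenvalue, and the multiplicity of $-1/2$ is the
number of cavities of $\Omega$, that is, of bounded components of
$\R^d\setminus\overline\Omega$ \cite[Chapter 3]{Folland}. The remaining non-zero
eigenvalues lie in
$$
\Lambda:=(-1/2,0)\cup(0,1/2).
$$
They can be multiple, as they are on spheres. Ando, Kang, Miyanishi and Putinar
\cite{AKMP} proved that this is exceptional. Results of this kind for elliptic
operators go back to Micheletti \cite{Micheletti} and Uhlenbeck \cite{Uhlenbeck};
see \cite{GMP,Wang} for recent ones on Steklov problems. The purpose of this
paper is to give a short proof of the theorem of \cite{AKMP}.

We use the setting of \cite{AKMP}. Fix a bounded smooth domain $D\subset\R^d$.
Let $\Xcal$ be the space of $\R^d$-valued maps which are smooth near $\p D$, two
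maps being identified if all their derivatives agree on $\p D$. It carries the
complete metric
$$
\rho(F,G)=\sum_{k\ge0}2^{-k}\frac{p_k(F-G)}{1+p_k(F-G)},\qquad
p_k(G)^2=\sum_{i=1}^d\max_{x\in\p D,\ |\alpha|\le k}|\p^\alpha G_i(x)|^2 .
$$
Let $\Ecal$ be the set of $G\in\Xcal$ which embed $\p D$ onto the boundary of a
bounded domain, denoted by $D_G$. With $I$ the identity, put
$$
\Mcal=\bigl\{G\in\Xcal:\ \|G-I\|_{C^1(\p D)}\le c,\ \
|G(x)-G(y)|>L|x-y|\text{ for all }x\ne y\text{ in }\p D\bigr\}.
$$
Here $L>0$ is given and $c>0$ is then chosen small; in particular
$\Mcal\subset\Ecal$. A set is \emph{Baire typical} if it contains a countable
intersection of open dense sets.

\begin{theorem}[{\cite[Theorem 1.1]{AKMP}}]\label{thm:main}
The set of $G\in\Mcal$ such that every NP eigenvalue of $\p D_G$ in $\Lambda$ is
simple is Baire typical in $(\overline\Mcal,\rho)$. Hence, if $D$ has at most one
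cavity (for instance, if $\p D$ is connected), all non-zero NP eigenvalues of
$\p D_G$ are simple for a Baire typical set of $G$.
\end{theorem}

The condition on cavities is not stated in \cite{AKMP}, where the proof treats
the eigenvalues in $\Lambda$. It cannot be dropped: $D_G$ has as many cavities as
$D$, so with two or more of them $-1/2$ is multiple for every $G$.

Theorem \ref{thm:main} follows from a statement in which $L$ and $c$ do not
appear.

\begin{theorem}\label{thm:emb}
The set $\Ecal$ is open in $\Xcal$. The maps $G\in\Ecal$ for which $\p D_G$ has a
multiple NP eigenvalue in $\Lambda$ are covered by countably many closed, nowhere
dense subsets of $\Ecal$.
\end{theorem}

The proof in \cite{AKMP} rests on Grieser's theorem \cite{Grieser} on analytic
eigenvalue branches and their derivatives (see \cite{DLLM} for an extension). It
also requires writing nearby surfaces as normal graphs, estimating the perturbed
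kernels, counting eigenvalues by min-max, and an induction on both the index and
the multiplicity of an eigenvalue. None of these is needed here. Because the
boundary of a closed set is nowhere dense, we only have to show that a multiple
eigenvalue cannot keep its full multiplicity under all small deformations. For
this we never need to construct or follow the perturbed eigenvalues. They are
supplied by the hypothesis to be refuted, and a single identity, \eqref{eq:key},
yields both their compactness properties and the contradiction.

The individual tools are known. The operator $T$ below expresses Poincar\'e's
variational problem; see \cite{KPS} and, for this form of it, \cite{BDT}. Pulling
a form back to a fixed domain and deriving a condition for an eigenvalue not to
split is the method of Micheletti \cite{Micheletti}, also used in \cite{GMP}. The
integrand in \eqref{eq:Q} is, up to sign and normalization, the one found in
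\cite{Grieser}. The idea of testing it with Hopf's lemma at a maximum point is
taken from \cite[Lemma 2.5]{AKMP}. The use of boundaries of closed sets is the
familiar argument that a semicontinuous function is continuous at typical points.
What we contribute is the way of combining these, and no result of \cite{AKMP} or
\cite{Grieser} is assumed.

Section \ref{sec:two} contains the proof of Theorem \ref{thm:emb}, and Section
\ref{sec:three} the passage to the class $\Mcal$. A brief discussion follows.

\section{Proof of Theorem \ref{thm:emb}}\label{sec:two}

All functions are real. Fix a bounded smooth domain $\Omega$. Let $\Hcal$ be the
completion of $C_c^\infty(\R^d)$ for the inner product
$(u,w)=\int_{\R^d}\nabla u\cdot\nabla w\,dx$, with norm $\|\cdot\|$. Besides the
facts recalled in the introduction, we use the following classical ones (see
\cite{McLean} and \cite[Chapter 7, \S11]{Taylor}). The map $\Scal$ is bounded from
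$H^{-1/2}(\p\Omega)$ to $\Hcal$. The function $\Scal[\varphi]$ is harmonic off
$\p\Omega$, and its normal derivatives from outside ($+$) and inside ($-$) are
\begin{equation}\label{eq:jump}
\p_n\Scal[\varphi]|_\pm=\pm\tfrac12\varphi+\Kcal^*[\varphi].
\end{equation}
If $\Kcal^*[\varphi]=\lambda\varphi$ with $\lambda\neq0$, then $\varphi$ is smooth
and $\Scal[\varphi]$ is smooth up to $\p\Omega$ from each side.

Let $\sigma=-1/2$ in $\Omega$ and $\sigma=1/2$ outside, and define a bounded
self-adjoint operator $T=T_\Omega$ on $\Hcal$ by
$$
(Tu,w)=\int_{\R^d}\sigma\,\nabla u\cdot\nabla w\,dx .
$$
The first lemma is well known \cite{BDT,KPS}; we include its proof.

\begin{lemma}\label{lem:T}
Let $\lambda\in\Lambda$. Then $\Scal$ maps $\ker(\Kcal^*-\lambda)$ bijectively onto
$\ker(T-\lambda)$. Every bounded sequence $u_j\in\Hcal$ with
$(T-\lambda)u_j\to0$ has a convergent subsequence.
\end{lemma}

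\begin{proof}
Green's formula on the two sides of $\p\Omega$ and \eqref{eq:jump} give
$$
(\Scal[\varphi],w)=-\la\varphi,w\ra,\qquad
(T\Scal[\varphi],w)=-\la\Kcal^*[\varphi],w\ra\qquad(w\in\Hcal).
$$
Thus $T\Scal=\Scal\Kcal^*$, and $\Scal$ is an isomorphism onto a closed subspace
whose orthogonal complement consists of the $w$ vanishing on $\p\Omega$. For such
$w$ we have $\nabla(\sigma w)=\sigma\nabla w$, so $Tw=\sigma w$ and $T^2w=w/4$.
Hence $T$ is the direct sum of a copy of the compact operator $\Kcal^*$ and an
operator with spectrum in $\{\pm1/2\}$. As $\lambda\ne0,\pm1/2$, both assertions
follow.
\end{proof}

We now deform $\Omega$. Let $V\in C_c^\infty(\R^d;\R^d)$ have Jacobian matrix $V'$
with $\|V'\|_\infty<1$, so that $\Phi=I+V$ is a diffeomorphism of $\R^d$. For
$\mu\in\Lambda$ put
$$
E(V,\mu)=\{u\circ\Phi:\ u\in\ker(T_{\Phi(\Omega)}-\mu)\}\subset\Hcal .
$$
By Lemma \ref{lem:T}, $\dim E(V,\mu)$ is the multiplicity of $\mu$ as an NP
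eigenvalue of $\p\Phi(\Omega)$. A change of variables shows that
$u\in E(V,\mu)$ satisfies $\int(\sigma-\mu)A_V\nabla u\cdot\nabla w\,dx=0$ for all
$w\in\Hcal$, where
$$
A_V=(\det\Phi')\,(\Phi')^{-1}(\Phi')^{-\top}=I+\dot A_V+O(|V'|^2),\qquad
\dot A_V=(\dv V)I-V'-(V')^\top .
$$
In other words,
\begin{equation}\label{eq:key}
((\mu-T)u,w)=\int_{\R^d}(\sigma-\mu)(A_V-I)\nabla u\cdot\nabla w\,dx
\qquad(u\in E(V,\mu),\ w\in\Hcal).
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $\|V_j'\|_\infty\to0$, $\lambda_j\to\lambda\in\Lambda$ and
$\dim E(V_j,\lambda_j)\ge m$ for all $j$. Then $\dim E(0,\lambda)\ge m$. If equality
holds, then along a subsequence every $u\in E(0,\lambda)$ is the limit of functions
$u_j\in E(V_j,\lambda_j)$.
\end{lemma}

\begin{proof}
Choose $m$ orthonormal functions in each $E(V_j,\lambda_j)$. By \eqref{eq:key},
their images under $T-\lambda$ have norm at most
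$\|A_{V_j}-I\|_\infty+|\lambda_j-\lambda|$, which tends to $0$. By Lemma
\ref{lem:T}, along a subsequence they converge to $m$ orthonormal functions in
$\ker(T-\lambda)=E(0,\lambda)$. In the case of equality these limits form a basis,
and we take linear combinations.
\end{proof}

For $u\in E(0,\lambda)$ and $V\in C_c^\infty(\R^d;\R^d)$, set
$$
Q_V(u)=\int_{\R^d}(\sigma-\lambda)\dot A_V\nabla u\cdot\nabla u\,dx .
$$

\begin{lemma}\label{lem:split}
If $\lambda\in\Lambda$ and $\dim E(0,\lambda)\ge2$, then there are a field $V$ and
unit vectors $u,v\in E(0,\lambda)$ with $Q_V(u)\ne Q_V(v)$.
\end{lemma}

\begin{proof}
Let $u=\Scal[\varphi]\in E(0,\lambda)$, and suppose that $V=an$ on $\p\Omega$. Off
$\p\Omega$ the function $u$ is harmonic, which gives Rellich's identity
$$
\dot A_V\nabla u\cdot\nabla u=\dv\bigl(|\nabla u|^2V-2(V\cdot\nabla u)\nabla u\bigr).
$$
By \eqref{eq:jump}, the field on the right has normal component
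$a\,(|\nabla_\p u|^2-(\lambda\pm\frac12)^2\varphi^2)$ on the two sides of
$\p\Omega$; the tangential gradient $\nabla_\p u$ is the same on both. Since
$\sigma-\lambda$ equals $-(\frac12+\lambda)$ inside and $\frac12-\lambda$ outside,
the divergence theorem yields
\begin{equation}\label{eq:Q}
Q_V(u)=\int_{\p\Omega}a\,q_u\,dS,\qquad
q_u:=(\tfrac14-\lambda^2)\varphi^2-|\nabla_\p u|^2 .
\end{equation}

Take any unit vector $u=\Scal[\varphi]\in E(0,\lambda)$. It is not constant in
$\Omega$, because $\p_nu|_-=(\lambda-\frac12)\varphi\not\equiv0$. Let
$x_0\in\p\Omega$ be a point where $u$ attains its maximum over $\overline\Omega$.
Then $\nabla_\p u(x_0)=0$, while $\p_nu|_-(x_0)>0$ by Hopf's lemma
\cite[Lemma 3.4]{GT}. So $\varphi(x_0)\ne0$ and $q_u(x_0)>0$. As the dimension is
at least two, there is also a unit vector $v=\Scal[\psi]\in E(0,\lambda)$ with
$\psi(x_0)=0$, and then $q_v(x_0)\le0$. Thus $a:=q_u-q_v$ is smooth and not
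identically zero. For any $V$ extending $an$ we get
$Q_V(u)-Q_V(v)=\int_{\p\Omega}a^2\,dS>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Let $F\in\Ecal$ and take $\Omega=D_F$ above. Let $\pi$ be the nearest point
projection from a tubular neighborhood onto $\p\Omega$, and let $\chi$ be a smooth
cutoff supported in that neighborhood with $\chi=1$ on $\p\Omega$. For $G\in\Xcal$,
the field $V_G=\chi\cdot\bigl((G-F)\circ F^{-1}\circ\pi\bigr)$ satisfies
$$
(I+V_G)\circ F=G\ \text{ on }\p D,\qquad
\|V_G'\|_\infty\le C_F\|G-F\|_{C^1(\p D)} .
$$
So every $G$ close to $F$ belongs to $\Ecal$, with $D_G=(I+V_G)(\Omega)$. In
particular $\Ecal$ is open.

For an integer $m\ge2$ and a compact interval $J\subset\Lambda$ with rational
endpoints, let
$$
B(J,m)=\{G\in\Ecal:\ \p D_G\text{ has an NP eigenvalue in $J$ of multiplicity at least $m$}\}.
$$
This set is closed in $\Ecal$. Indeed, if $G_j\in B(J,m)$ and $G_j\to F$, we may
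assume that the corresponding eigenvalues converge in $J$, and Lemma
\ref{lem:limit} with $V_j=V_{G_j}$ gives $F\in B(J,m)$. The boundaries of the sets
$B(J,m)$ are therefore countably many closed, nowhere dense sets. We show that $F$
lies in one of them whenever $\p\Omega$ has a multiple NP eigenvalue
$\lambda\in\Lambda$.

Let $m\ge2$ be the multiplicity of $\lambda$, and choose $J\ni\lambda$ containing
no other eigenvalue. Then $F\in B(J,m)$. Suppose that $F$ is an interior point,
and take $V,u,v$ from Lemma \ref{lem:split}. The maps $(I+V/j)\circ F$ tend to $F$,
so for all large $j$ there is $\lambda_j\in J$ with $\dim E(V/j,\lambda_j)\ge m$. By
Lemma \ref{lem:limit}, every limit point of $(\lambda_j)$ is an eigenvalue in $J$,
whence $\lambda_j\to\lambda$. By the same lemma, along a subsequence there are
$u_j,v_j\in E(V/j,\lambda_j)$ with $u_j\to u$ and $v_j\to v$. Apply \eqref{eq:key}
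to $u_j$ with $w=u$. Since $Tu=\lambda u$, and $j(A_{V/j}-I)\to\dot A_V$ uniformly,
$$
j(\lambda_j-\lambda)\,(u_j,u)
=\int_{\R^d}(\sigma-\lambda_j)\,j(A_{V/j}-I)\nabla u_j\cdot\nabla u\,dx
\ \longrightarrow\ Q_V(u).
$$
As $(u_j,u)\to1$, the numbers $j(\lambda_j-\lambda)$ converge to $Q_V(u)$ along the
subsequence. Using $v_j$ and $v$ instead, we find that the same numbers converge
to $Q_V(v)\neq Q_V(u)$. This contradiction shows that $F$ is a boundary point of
$B(J,m)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:three}

It remains to check that the two constraints defining $\Mcal$ leave room for
perturbations. Write $\|\cdot\|_1$ for the norm of $C^1(\p D)$. There is
$C_0=C_0(D)$ such that
\begin{equation}\label{eq:lip}
|W(x)-W(y)|\le C_0\|W\|_1|x-y|\qquad(W\in\Xcal,\ x,y\in\p D).
\end{equation}
If $L>1$, this shows that $\Mcal$ is empty for small $c$, so let $L\le1$. We take
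$c$ small enough that $\Mcal\subset\Ecal$ (use $V_G$ above with $F=I$) and that
$\kappa:=(C_0c)^2$ satisfies $\kappa<1$ and $\kappa(\|I\|_1+c)<c$.

\begin{lemma}\label{lem:interior}
The interior $\Ucal$ of $\Mcal$ in $\Xcal$ is dense in $\overline\Mcal$.
\end{lemma}

\begin{proof}
For $G\in\Mcal$ and $0<s<1/2$, let $G_s=(1+\kappa s)\bigl((1-s)G+sI\bigr)$. Then
$G_s\to G$ as $s\to0$, and
$$
\|G_s-I\|_1\le(1-s)c+\kappa s(\|I\|_1+c)<c .
$$
For $x,y\in\p D$ put $e=x-y$ and $g=G(x)-G(y)$. We have $|g|\ge L|e|$, and
$|g-e|^2\le\kappa|e|^2$ by \eqref{eq:lip}. Hence
$$
|(1-s)g+se|^2=(1-s)|g|^2+s|e|^2-s(1-s)|g-e|^2\ge L^2(1-\kappa s)|e|^2 .
$$
Since $(1+\kappa s)^2(1-\kappa s)>1$, it follows that
$|G_s(x)-G_s(y)|\ge L_s|x-y|$ with a constant $L_s>L$. By \eqref{eq:lip}, both
inequalities defining $\Mcal$ hold on a neighborhood of $G_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_1,N_2,\dots$ be the closed, nowhere dense sets of Theorem \ref{thm:emb}.
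Each $\Ucal\setminus N_k$ is open in $\Xcal$ and dense in $\Ucal$, hence open and
dense in $\overline\Mcal$ by Lemma \ref{lem:interior}. Every $G$ in the
intersection of these sets belongs to $\Mcal$, and $\p D_G$ has only simple NP
eigenvalues in $\Lambda$. If $D$ has at most one cavity, then $\pm1/2$ have
multiplicity at most one as well.
\end{proof}

\section*{Discussion}

The hypothesis $\lambda\ne0$ enters through the compactness in Lemma \ref{lem:T},
the smoothness of the eigenfunctions, and the fact that $\lambda$ is isolated and
has finite multiplicity. The argument therefore says nothing about the question,
raised in \cite{AKMP}, of whether the NP operator is generically injective. The
results of \cite{AKMP} on cyclic vectors are independent of Theorem
\ref{thm:main} and have not been treated here.

\end{document}
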